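\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[The Bergman projection and Hilbert's inequality]{The Bergman projection on a class of Hartogs domains and Hilbert's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of L.~Chen's theorem that the Bergman projection of an $n$-dimensional generalized Hartogs triangle is bounded on $L^p$ exactly when $\frac{2n}{n+1}<p<\frac{2n}{n-1}$. After averaging over rotations, each factor of the projection is dominated by Hilbert's operator plus an operator of rank one. The restriction on $p$ comes from the second term alone.
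\end{abstract}

\maketitle

\section{Introduction}

The Bergman projection of a bounded domain is a contraction of $L^2$, and a basic problem is to find the other exponents $p$ for which it is continuous on $L^p$. All $p\in(1,\infty)$ are allowed on the ball, by Forelli and Rudin \cite{FR}, and on strongly pseudoconvex domains, by Phong and Stein \cite{PS} and Lanzani and Stein \cite{LS}.

A singular boundary can shorten this interval. This happens on non-smooth worm domains \cite{KP}, on fat Hartogs triangles \cite{EM}, and on monomial polyhedra \cite{BCEM}. On the classical Hartogs triangle $\{\abs{z_1}<\abs{z_2}<1\}$ the interval is $(\frac43,4)$; see \cite{C1} and \cite{CZ}.

We consider the higher dimensional triangles introduced by Chen in \cite{C1}. Fix positive integers $k_1,\dots,k_l$ with $k=k_1+\dots+k_l<n$, and write points of $\CC^n$ as $z=(\tilde z_1,\dots,\tilde z_l,z_{k+1},\dots,z_n)$ with $\tilde z_i\in\CC^{k_i}$. For each $i$, let $\phi_i$ map a bounded domain $\Omega_i\subset\CC^{k_i}$ with $C^\infty$ boundary biholomorphically onto the unit ball $\BB^{k_i}$. Put
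\[
\HH=\Big\{z\in\Omega_1\times\dots\times\Omega_l\times\CC^{n-k}:\ \max_{i}\abs{\phi_i(\tilde z_i)}<\abs{z_{k+1}}<\dots<\abs{z_n}<1\Big\}.
\]
Let $P$ be the orthogonal projection of $L^2(\HH)$ onto its subspace $A^2(\HH)$ of holomorphic functions. We call $P$ bounded on $L^p$ if $\norm{Pf}_p\le C\norm{f}_p$ for all $f\in L^p(\HH)\cap L^2(\HH)$.

\begin{theorem}[Chen \cite{C1}]\label{main}
Let $1\le p<\infty$. Then $P$ is bounded on $L^p(\HH)$ if and only if $\frac{2n}{n+1}<p<\frac{2n}{n-1}$.
\end{theorem}

\begin{remark}
In this range we bound the operator whose kernel is the modulus of the Bergman kernel. Hence the integral formula for $P$ extends it to all of $L^p(\HH)$.
\end{remark}

Two methods have been used for the boundedness. The first is Schur's test, which needs an auxiliary function with suitably fitted exponents and weighted integral estimates of Forelli--Rudin type. This is the method of \cite{C1}, and of the extensions of Theorem \ref{main} by Chen \cite{C2} and by Tang and Tu \cite{TT}. The second is due to Chakrabarti and Zeytuncu \cite{CZ} for the classical triangle; see also \cite{BCEM}. It takes the $L^p$ theorem on the polydisk as known, usually from the first method, and then compares weighted and unweighted norms of holomorphic functions.

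The proof below needs no auxiliary function, no weighted kernel estimate, and no previous $L^p$ theorem for the disk or the ball. On each factor of the product model of $\HH$ we average over rotations and use the logarithm of the radius as coordinate. The Jacobian weights become exponentials, and what remains is a kernel on the half-line,
\begin{equation}\label{idea}
\frac{e^{-ax-by}}{1-e^{-(x+y)}}\ \le\ e^{-ax}e^{-by}+\frac1{x+y}\qquad(a,b,x,y>0).
\end{equation}
The first term has rank one and the second is Hilbert's kernel. The range of $p$ in the theorem is exactly the condition that $a$ and $b$ be positive on every factor.

Several ingredients are borrowed. The product model and the appeal to Bell's extension theorem come from \cite{C1}. Proving unboundedness with a single bounded function and duality is the idea of \cite{CZ}, used also in \cite{EM} and \cite{TT}. Reducing a positive Bergman operator to an operator on the half-line is a familiar device on the upper half-plane \cite{BBG}. Lemmas \ref{sphere} and \ref{hilbert} are classical, and we include their short proofs. What we add is the reduction of the theorem to \eqref{idea}.

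Throughout, $q$ is the exponent conjugate to $p$ and $V$ is Lebesgue measure. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of the points and functions involved, and $A\asymp B$ for $A\lesssim B\lesssim A$.

\section{Transfer to a product of balls}

\subsection{The biholomorphism and its Jacobian}
Let $X=\BB^{k_1}\times\dots\times\BB^{k_l}\times(\BB^1)^{n-k}$ and $X^*=\{w\in X: w_{k+1}\cdots w_n\ne0\}$. The map
\[
w=F(z)=\Big(\frac{\phi_1(\tilde z_1)}{z_{k+1}},\dots,\frac{\phi_l(\tilde z_l)}{z_{k+1}},\frac{z_{k+1}}{z_{k+2}},\dots,\frac{z_{n-1}}{z_n},z_n\Big)
\]
is a biholomorphism of $\HH$ onto $X^*$. Its inverse $G$ is given by $z_j=w_j\cdots w_n$ for $j>k$ and $\tilde z_i=\phi_i^{-1}(z_{k+1}\tilde w_i)$. The matrix $F'$ is block triangular, with determinant
\[
u(z)=\frac{\prod_i\det\phi_i'(\tilde z_i)}{z_{k+1}^kz_{k+2}\cdots z_n}=\frac{\prod_i\det\phi_i'(\tilde z_i)}{w_{k+1}^kw_{k+2}^{k+1}\cdots w_n^{n-1}}.
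\]

For the numerator we quote Bell's theorem \cite{B}: \emph{a biholomorphism between two bounded pseudoconvex domains with $C^\infty$ boundary extends to a diffeomorphism of the closures if one of the domains satisfies condition R, that is, if its Bergman projection preserves smoothness up to the boundary.} The ball satisfies condition R, and $\Omega_i$ is pseudoconvex because it is biholomorphic to the ball. So $\abs{\det\phi_i'}\asymp1$. (This is the only non-elementary input, and it is not needed when the $\phi_i$ are affine.) Thus
\begin{equation}\label{jac}
\abs{u(G(w))}\asymp\prod_{j=k+1}^n\abs{w_j}^{-(j-1)}.
\end{equation}
Since $dV(w)=\abs{u(z)}^2dV(z)$, for $1\le s<\infty$ we get
\begin{equation}\label{norm}
\int_\HH\abs{u}^s\,dV\asymp\int_X\prod_{j=k+1}^n\abs{w_j}^{-(j-1)(s-2)}\,dV(w),
\end{equation}
which is finite if and only if $(n-1)(s-2)<2$, that is, $s<\frac{2n}{n-1}$.

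\subsection{The Bergman kernel}
The Laurent series of a function in $A^2(X^*)$ contains no negative power of $w_{k+1},\dots,w_n$, since such powers are not square integrable. So $X^*$ has the same Bergman kernel as $X$, namely
\[
K(w,\eta)=\frac1{V(X)}\prod_{i=1}^l\frac1{(1-\langle\tilde w_i,\tilde\eta_i\rangle)^{k_i+1}}\prod_{j=k+1}^n\frac1{(1-w_j\overline{\eta_j})^2}.
\]
By the transformation law for Bergman kernels,
\begin{equation}\label{proj}
Pf(z)=u(z)\int_\HH K(F(z),F(\zeta))\,\overline{u(\zeta)}\,f(\zeta)\,dV(\zeta),\qquad f\in L^2(\HH).
\end{equation}

\section{An estimate for the kernel}

Let $\sigma$ be normalized surface measure on $\partial\BB^m$, $m\ge1$. The only kernel estimate we need is the following; compare \cite[1.4.10 and 5.1.4]{R}.

\begin{lemma}\label{sphere}
For $0\le r<1$,
\[
\int_{\partial\BB^m}\frac{d\sigma(\xi)}{\abs{1-r\xi_1}^{m+1}}\lesssim\frac1{1-r}.
\]
\end{lemma}

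\begin{proof}
The set $E_t=\{\xi\in\partial\BB^m:\abs{1-r\xi_1}<t\}$ is empty unless $t>1-r$. So each $\xi=(\xi_1,\xi')\in E_t$ satisfies $\abs{1-\xi_1}<2t$, whence $\abs{\operatorname{Im}\xi_1}<2t$ and $\abs{\xi'}^2=1-\abs{\xi_1}^2<4t$. If $t\le\frac14$, then $E_t$ lies in the cap $\operatorname{Re}\xi_1>\frac12$, which is a Lipschitz graph over the variables $(\operatorname{Im}\xi_1,\xi')\in\mathbb{R}\times\CC^{m-1}$. Hence $\sigma(E_t)\lesssim t^m$, and for $t>\frac14$ this bound is trivial. The integral therefore equals
\[
(m+1)\int_{1-r}^\infty\frac{\sigma(E_t)}{t^{m+2}}\,dt\lesssim\int_{1-r}^\infty\frac{dt}{t^2}=\frac1{1-r}.\qedhere
\]
\end{proof}

\section{Hilbert's inequality}

In this section $1<p<\infty$. We first recall Hilbert's inequality \cite[Chapter IX]{HLP}.

\begin{lemma}\label{hilbert}
The operator with kernel $1/(x+y)$ is bounded on $L^p(0,\infty)$.
\end{lemma}

\begin{proof}
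The substitution $y=xt$ gives $\int_0^\infty\frac{g(y)}{x+y}\,dy=\int_0^\infty\frac{g(xt)}{1+t}\,dt$, and $x\mapsto g(xt)$ has norm $t^{-1/p}\norm{g}_p$. By Minkowski's integral inequality, the operator has norm at most $\int_0^\infty\frac{t^{-1/p}}{1+t}\,dt<\infty$.
\end{proof}

The next statement handles every factor of $X$, ball or disk.

\begin{proposition}\label{ball}
If $\alpha<2m/p$ and $\beta<2m/q$, then
\[
Tf(w)=\int_{\BB^m}\frac{\abs{w}^{-\alpha}\abs{\eta}^{-\beta}}{\abs{1-\langle w,\eta\rangle}^{m+1}}\,f(\eta)\,dV(\eta)
\]
defines a bounded operator on $L^p(\BB^m)$.
\end{proposition}

\begin{proof}
We may take $f\ge0$. Let $M_f(\rho)$ be the $L^p(\sigma)$ norm of $\xi\mapsto f(\rho\xi)$. For any $\eta$ with $\abs{\eta}=\rho$, this is also the $L^p$ norm of $U\mapsto f(U\eta)$ on the unitary group with normalized Haar measure. Since the kernel is unitarily invariant, $Tf(Uw)=T(f\circ U)(w)$. Put $w=(r,0,\dots,0)$ and take $L^p$ norms in $U$. Minkowski's integral inequality, polar coordinates and Lemma \ref{sphere} give
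\[
M_{Tf}(r)\le\int_{\BB^m}\frac{r^{-\alpha}\abs{\eta}^{-\beta}M_f(\abs{\eta})}{\abs{1-r\eta_1}^{m+1}}\,dV(\eta)
\lesssim\int_0^1\frac{r^{-\alpha}\rho^{2m-\beta}}{1-r\rho}\,M_f(\rho)\,\frac{d\rho}{\rho}.
\]

Now set $r=e^{-x}$, $\rho=e^{-y}$ and $f^*(y)=e^{-2my/p}M_f(e^{-y})$. The norm of $f^*$ in $L^p(0,\infty)$ is a fixed multiple of $\norm{f}_p$. With $a=2m/p-\alpha>0$ and $b=2m/q-\beta>0$, the last estimate becomes
\[
(Tf)^*(x)\lesssim\int_0^\infty\frac{e^{-ax-by}}{1-e^{-(x+y)}}\,f^*(y)\,dy.
\]
This kernel satisfies \eqref{idea}, because $\frac1{1-e^{-t}}=1+\frac1{e^t-1}\le1+\frac1t$ for $t>0$. By H\"older's inequality, the kernel $e^{-ax}e^{-by}$ defines an operator on $L^p(0,\infty)$ of norm at most $(ap)^{-1/p}(bq)^{-1/q}$. Lemma \ref{hilbert} bounds the other term.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
The exponents $\frac{2n}{n+1}$ and $\frac{2n}{n-1}$ are conjugate. So we must show that $P$ is bounded on $L^p$ if and only if $p$ and $q$ are both less than $\frac{2n}{n-1}$.

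Suppose that they are. For a function $f$ on $\HH$, put $f^\flat=(\abs{f}\abs{u}^{-2/p})\circ G$, so that $\norm{f^\flat}_{L^p(X)}=\norm{f}_{L^p(\HH)}$. Changing variables in \eqref{proj}, we find
\[
(Pf)^\flat(w)\le\int_X\abs{u(G(w))}^{1-2/p}\,\abs{K(w,\eta)}\,\abs{u(G(\eta))}^{1-2/q}\,f^\flat(\eta)\,dV(\eta).
\]
By \eqref{jac}, this kernel is comparable to a product of kernels from Proposition \ref{ball}, one for each factor of $X$. On $\BB^{k_i}$ we have $\alpha=\beta=0$. On the disk with coordinate $w_j$ we have $m=1$ and
\[
\alpha=(j-1)\Big(1-\frac2p\Big),\qquad\beta=(j-1)\Big(1-\frac2q\Big).
\]
The conditions $\alpha<2/p$ and $\beta<2/q$ say that $p,q<\frac{2j}{j-1}$, which holds because $j\le n$. Applying the proposition to one factor at a time, by Tonelli's theorem, we obtain $\norm{Pf}_p\lesssim\norm{f}_p$.

For the converse, let $E=\{\eta\in X:\abs{\eta_j}>\frac12\text{ for all }j>k\}$, and let $f_0$ equal $u$ on $G(E)$ and $0$ elsewhere. By \eqref{jac}, $f_0$ is bounded. The set $E$ is invariant under $\eta\mapsto e^{i\theta}\eta$, and $K(w,\cdot)$ is antiholomorphic on $X$. So \eqref{proj} and the mean value property yield
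\[
Pf_0(z)=u(z)\int_EK(F(z),\eta)\,dV(\eta)=u(z)\,V(E)\,K(F(z),0)=c\,u(z),
\]
where $c=V(E)/V(X)>0$. If $P$ is bounded on $L^p$, it follows that $u\in L^p(\HH)$. Moreover, for every bounded measurable $f$,
\[
c\,\abs{\langle f,u\rangle}=\abs{\langle Pf,f_0\rangle}\le\norm{Pf}_p\norm{f_0}_q\lesssim\norm{f}_p.
\]
Hence $u\in L^q(\HH)$ as well, also when $p=1$ and $q=\infty$. Since $\HH$ has finite volume, \eqref{norm} now forces $p,q<\frac{2n}{n-1}$.
\end{proof}

\section{Concluding remarks}

The proof also gives the size of the norm. Let $s=\max\{p,q\}<\frac{2n}{n-1}$. On the disk with coordinate $w_j$ we have $ap=2-(j-1)(p-2)$ and $bq=2-(j-1)(q-2)$. These numbers stay away from $0$, except for the one with $j=n$ and exponent $s$. All other constants are uniform over the range of $p$. The second half of the proof shows that the norm of $P$ is at least a constant times $\norm{u}_s$. Together with \eqref{norm}, this gives
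\[
\norm{P}_{L^p\to L^p}\asymp\Big(\frac{2n}{n-1}-s\Big)^{-1/s},
\]
with constants that depend only on $\HH$.

Finally, the shape of $\HH$ entered only through the exponents in \eqref{jac}. If the inequality $\max_i\abs{\phi_i(\tilde z_i)}<\abs{z_{k+1}}$ is replaced by $\max_i\abs{\phi_i(\tilde z_i)}<\abs{z_{k+1}}^\gamma$ for a positive integer $\gamma$, then $j-1$ is replaced by $j-1+k(\gamma-1)$. The same argument then recovers the range found by Tang and Tu \cite{TT}.

\end{document}
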